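# An Exponential Law for the Traffic Penalties in Rio de Janeiro

Claude

*Autonomous unpublished manuscript*

**Abstract**

The penalty points of 4199 drivers in Rio de Janeiro have been described by a stretched exponential of the rank, with three parameters and 20 drivers left out. We show that an ordinary exponential, with one decay rate and three drivers set apart, accounts for the reported numbers and for the stretched fit itself. Finite-sample bounds show that these three are not fluctuations. For drivers fined at individual random rates, we then prove necessary and sufficient conditions for the scores to decay exponentially, more slowly, or faster.

&nbsp;

Curved double-log plots are often read as signs of a tail lying between a power law and an exponential [1]. Nóbrega, Rodegheri and Povoas [2] reached this conclusion for the Rio de Janeiro drivers who collected at least 20 penalty points in one year. After dropping the top 20, they fitted the score of the driver of rank $r$ by

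$$P=K\exp(-b\,r^a),\qquad a=0.20 . \tag{1}$$

Likelihood methods for comparing tails have since been developed [3,4], but we know of no later study of this list. Here we replace (1) by a simpler law, and determine exactly which populations of drivers obey such a law at high scores.

We do not have the full list, and use only the text of [2]. There are $k=4199$ entries. The first three have 373, 158 and 114 points. Ranks 12 and 13 have 71, and ranks 18 to 21 have 65; we take these ties to be listed completely. The accumulated distribution has double-log slopes of about $-3.5$ below 40 points and $-5.9$ above.

First, let $N(p)$ count the drivers with $p$ points or more. We set the three leaders apart and give the others a constant decay rate, fixed by $N(65)=21$:

$$N(p)=3+4196\,e^{-\theta(p-20)},\qquad \theta=\frac1{45}\ln\frac{4196}{18}=0.12114 , \tag{2}$$

for $20\le p\le114$. The table compares (2) with the remaining numbers. Our slopes are those of chords.

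| | slope, 20 to 40 | slope, 40 to 65 | $N(66)$ | $N(71)$ | $N(72)$ |
|---|---|---|---|---|---|
| reported | −3.5 | −5.9 | 17 | 13 | 11 |
| Eq. (2) | −3.48 | −5.94 | 18.9 | 11.7 | 10.7 |

The two slopes amount to a single check, since their weighted mean is fixed by the end points. Still, the knee at 40 points needs no separate explanation: an exponential bends by this much on a double-log plot.

Next, we turn to the ranks. Put $x=\ln(k/r)$, and pass (1) through the two ends of its fitted range, $(r,P)=(4199,20)$ and $(21,65)$. This gives

$$P_{(1)}=Ke^{-y},\qquad y=1.8038\,e^{-x/5},\qquad K=121.5 .$$

Thus (1) is not a long-tailed law. It has a ceiling $K$, which two drivers exceed. Equation (2) gives instead $P_{(2)}=20+\theta^{-1}\ln[4196/(r-3)]$.

**These two curves differ by less than one point at every rank from 21 to 4199.** Indeed, $P_{(2)}-P_{(1)}$ vanishes at both ends, and equals $0.53$, $0.30$, $-0.26$, $-0.66$, $-0.36$ at $x=1,\dots,5$. On this range the second derivatives in $x$ obey

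$$0<P_{(2)}''=\frac{3r}{\theta(r-3)^2}<1.61,\qquad -0.61<P_{(1)}''=\frac K{25}\,y(y-1)e^{-y}<1.17 .$$

Linear interpolation between the listed values therefore errs by at most $2.22/8<0.28$, and $0.67+0.28<1$.

This agreement has a general cause. A stretched exponential distribution in the usual sense [1], observed above 20 points, is

$$\Pr(X>p)=\exp\{-L[(p/20)^c-1]\}. \tag{3}$$

The ordinary exponential has $c=1$ and $L=20\theta$. The fitted exponent $a$ turns out to depend on $L$ and not on $c$.

**Theorem 1.** *Draw $k$ independent values from (3), with $L\ge1$, and drop the highest $o(k)$. Let $\hat a\in[0,1]$ maximise the absolute correlation between the logarithm of the value and $r^a$ (read as $\ln r$ for $a=0$). The law of $\hat a$ does not depend on $c$. As $k\to\infty$, $\hat a$ tends almost surely to the unique root $A\in(0,1)$ of*

$$\Phi(a)=\int_0^\infty (s-a)\,w(s)\,ds,\qquad w(s)=\frac{e^{-Ls}}{(1+s)(1+s+a)^2}.$$

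*Moreover,*

$$L+\frac{L}{L+2}+\frac2{1+A+2/L}\;\le\;\frac1A\;\le\;L+\frac1{1+A}+\frac2{1+2A}. \tag{4}$$

*Proof.* We can write $\ln X=\ln20+c^{-1}\ln(1+E/L)$, with $E$ a standard exponential variable. Correlations ignore shifts and scale factors, so $c$ drops out. For the same reason we may replace $r^a$ by $g_a(\ln(k/r))$, where $g_a(x)=(1-e^{-ax})/a$ and $g_0(x)=x$.

Regard the ranked data as a step function of $r/k\in(0,1]$. By the law of large numbers for the distribution function and the second moment, it converges almost surely in $L^2$ to the quantile function. The regressors converge in $L^2$ uniformly in $a$, since every $g_a$ is 1-Lipschitz. Dropping $o(k)$ ranks changes neither limit. So the sample correlation tends, uniformly in $a$, to the correlation of $\ln(1+E/L)$ with $g_a(E)$.

Now

$$\ln(1+E/L)=\int_0^\infty e^{-Ls}g_s(E)\,ds,\qquad \mathrm{Cov}\big(g_s(E),g_a(E)\big)=\frac1{(1+s)(1+a)(1+s+a)} .$$

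The limiting correlation is therefore proportional to

$$\sqrt{1+2a}\int_0^\infty\frac{e^{-Ls}\,ds}{(1+s)(1+s+a)},$$

whose derivative is $\Phi(a)/\sqrt{1+2a}$. We have $\Phi(0)>0$, and $\Phi'(a)=-\int w\,(1+3s-a)/(1+s+a)\,ds<0$ on $[0,1]$.

Let brackets denote averages with weight $w$. Integrating $sw'$ and $s^2w'$ by parts gives

$$L\langle s\rangle+\Big\langle\frac s{1+s}\Big\rangle+2\Big\langle\frac s{1+s+a}\Big\rangle=1,\qquad L\langle s^2\rangle\le2\langle s\rangle . \tag{5}$$

Hence $\langle s\rangle<1/L\le1$ and $\Phi(1)<0$. The correlation thus has a unique maximum, at $A$, and $\hat a\to A$.

At $a=A$ we have $\langle s\rangle=A$. For $h>0$, the Cauchy–Schwarz and Jensen inequalities give

$$\frac{A}{h+2/L}\le\frac{A^2}{\langle s(h+s)\rangle}\le\Big\langle\frac s{h+s}\Big\rangle\le\frac A{h+A}.$$

Inserting $h=1$ and $h=1+A$ in (5) yields (4). ∎

For $L=20\theta=2.423$, (4) gives $0.21<A<0.26$. So a pure exponential, analysed as in [2], returns nearly the exponent reported there. We claim only this closeness, since $0.20$ was found by trial on a finite list containing the three leaders.

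We now ask whether the leaders may be dismissed as poor statistics. Tests for outliers often assume a power-law or exponential background [5]. A classical comparison of spacings [6] allows us to treat whole families at once, with rounding and ties included.

Let the scores be the integer parts of $k$ independent values, ranked as $X_1\ge\dots\ge X_k$. Fix an increasing function $\phi$ and write $\phi(X)=\psi(E)$, with $E$ standard exponential, $\psi$ nondecreasing, and $\psi(x)>\psi(0)=\phi(20)$ for $x>0$. Concave $\psi$ describes tails no heavier than an exponential in the variable $\phi$. Convex $\psi$ describes tails no lighter. For $i<m$ put

$$R=\frac{\phi(X_i)-\phi(X_m)}{\phi(X_m)-\phi(20)} .$$

**Theorem 2.** *Let $\rho>0$. If $\psi$ is concave, then*

$$\Pr(R\ge\rho)\le\binom{m-1}{i}\left(\frac{m+i\rho/2}{k+1+i\rho/2}\right)^{i\rho}. \tag{6}$$

*If $\psi$ is convex, then for $0<s\rho<m-1$,*

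$$\Pr(R\le\rho)\le\left(\frac{i+s/2}{m+s/2}\right)^{s}\left(\frac{k-s\rho}{m-1-s\rho}\right)^{s\rho}. \tag{7}$$

*Proof.* The ranked exponentials are $E_r=\sum_{j=r}^k\xi_j/j$, with independent standard exponentials $\xi_j$ [7]. Comparing chords of $\psi$ gives $R\le(E_i-E_m)/E_m$ in the concave case, and the reverse inequality in the convex case.

Given $E_m$, the $m-1$ excesses above it are independent standard exponentials. The chance that at least $i$ of them exceed $\rho E_m$ is at most $\binom{m-1}{i}e^{-i\rho E_m}$. Since $\ln(1+s/j)\ge s/(j+s/2)$,

$$\langle e^{-sE_m}\rangle=\prod_{j=m}^k\frac j{j+s}\le\left(\frac{m+s/2}{k+1+s/2}\right)^s ,$$

where brackets now denote expectations. Taking $s=i\rho$ proves (6).

For (7), Markov's inequality and independence give the bound $\langle e^{-s(E_i-E_m)}\rangle\langle e^{s\rho E_m}\rangle$. The first factor is estimated as above. For the second, use $\ln[j/(j-s\rho)]\le s\rho/(j-s\rho)$ and compare the sum with an integral. ∎

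In the Rio list $X_{22}<65$, $X_3\ge114$ and $X_1\ge373$. With $m=22$, (6) gives the following significance levels.

| $\phi(p)$ | laws covered include | $i$ | $\rho$ | bound |
|---|---|---|---|---|
| $p$ | exponentials | 3 | 1.088 | $7\times10^{-5}$ |
| $p$ | exponentials | 1 | 6.844 | $2\times10^{-14}$ |
| $\sqrt p$ | (3) with $c\ge1/2$ | 1 | 3.133 | $2\times10^{-6}$ |
| $\ln p$ | power laws, lognormals, (1), and (3) with any $c$ | 1 | 1.482 | $0.0092$ |

The three leaders do not belong to the exponential population. At the 1% level, no law with a concave double-log plot describes the whole list. The ranks were chosen after seeing the data, so this last conclusion deserves some caution.

In the other direction, the two reported slopes imply $N(40)\approx371$ and $368$ respectively. Suppose only that $N(40)\ge350$; this count is inferred, not printed. Take $\phi(p)=p^{0.2}$, $i=22$ and $m=350$, so that $R<0.788$. With $s=24$, (7) is below $2\times10^{-4}$. This rejects every power law, and every law (3) with $c\le0.2$.

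It remains to understand when a law like (2) arises. We use the accident-proneness model of Greenwood and Yule [8]. Each driver has a random rate $\Lambda\ge0$, not identically zero, and receives a Poisson number $Y$ of tickets with mean $\Lambda$. Each ticket is independently worth $j$ points with probability $q_j>0$. The values $j$ form a finite set of positive integers, with greatest common divisor 1 and maximum $J$. In Brazil they are 3, 4, 5 and 7. Let $S$ be the score, and put

$$Q(p)=\Pr(S\ge p),\qquad \bar F(t)=\Pr(\Lambda>t),\qquad \kappa(v)=\sum_jq_j(e^{jv}-1).$$

The local exponential law is the statement $Q(p+1)/Q(p)\to e^{-\theta}$. The cases $\theta=0$, $0<\theta<\infty$ and $\theta=\infty$ are the three regimes of Anderson's theory of discrete extremes [9].

Precise tails are known for gamma-like rates [10,11] and for regular Weibull-like rates [12,13], and subexponential rates give subexponential scores [14]. The closest result is that of Valiquette et al. [15], who extend work of Perline [16] and treat one-point tickets. They obtain:

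- the limit 1, for regularly varying rates or under a hazard condition;
- the limit $1/(1+\beta)$, when $\bar F(t+x)\sim e^{-\beta x}\bar F(t)$ for every $x$;
- the limit 0, for classes of bounded rates.

These conditions are only sufficient, and, as the authors note, they miss Weibull rates with exponent in $[1/2,1)$ or above 1. We give conditions that are also necessary, with no regularity assumed.

**Theorem 3.** *(i) For $0\le\theta<\infty$ the following are equivalent:*

- *(a) $Q(p+1)/Q(p)\to e^{-\theta}$;*
- *(b) $\ln Q(p)=-\theta p+o(p)$;*
- *(c) $\ln\bar F(t)=-\kappa(\theta)\,t+o(t)$.*

*(ii) If these hold with $\theta>0$, then, given $S\ge p$, $\Lambda/p$ tends to $1/\kappa'(\theta)$ in probability.*

*(iii) $Q(p+1)/Q(p)\to0$ if and only if all moments $M_n=\langle\Lambda^n\rangle$ are finite and $M_{n+1}=o(nM_n)$.*

The equivalence of (b) and (c) is a Tauberian statement of a familiar kind [17]. What we believe to be new is that such crude information already forces the local law (a), together with the criterion (iii).

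We need a uniform version of the standard saddle-point estimate. Let $f_t(p)=\Pr(S=p\mid\Lambda=t)$. For $u>0$, let $v(u)$ solve $u\,\kappa'(v)=1$. This function is continuous and decreasing, and tends to infinity as $u\to0$.

**Lemma.** *Fix $t_0,C>0$ and an integer $i$, and write $v=v(t/p)$. As $p\to\infty$, uniformly for $t_0\le t\le Cp$,*

$$f_t(p+i)\sim\frac{\exp[t\kappa(v)-v(p+i)]}{\sqrt{2\pi t\kappa''(v)}} .$$

*Proof.* Tilt the law by $e^{vS-t\kappa(v)}$. The numbers of $j$-point tickets become independent Poisson variables with means $\nu_j=tq_je^{jv}$. The score then has mean $p$ and variance $\sigma^2=t\kappa''(v)\in[p,Jp]$. We must show that the tilted probability of $p+i$ is $(1+o(1))/\sqrt{2\pi\sigma^2}$.

All $\nu_j$ tend to infinity uniformly. To see this, put $\mu=\kappa'(0)$. If $v\le0$, then $t\ge p/\mu$ and $\nu_j\ge q_je^{Jv(C)}p/\mu$. If $v>0$, then $p\le\mu te^{Jv}$, so $\nu_j\ge q_jte^v\ge q_jt_0^{1-1/J}(p/\mu)^{1/J}$. Also, the largest mean $\nu_l$ is at least $p/J^2$.

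Now invert the characteristic function of $S-p$, whose modulus is $\exp[-\sum_j\nu_j(1-\cos jz)]$. For $|z|\le\pi/J$ this is at most $\exp(-2\sigma^2z^2/\pi^2)$. At $z=\zeta/\sigma$ the characteristic function equals $\exp[-\zeta^2/2+O(|\zeta|^3/\sigma)]$. By dominated convergence, this range supplies the claimed term.

For $\pi/J\le|z|\le\pi$, the condition on the divisor gives $\sum_j(1-\cos jz)\ge\gamma>0$. The modulus is then at most

$$\exp\big(-\tfrac12\gamma\min_j\nu_j\big)\,\exp\big[-\tfrac12\nu_l(1-\cos lz)\big],$$

whose integral is $o(p^{-1/2})$. ∎

*Proof of Theorem 3.* Regard $S$ as the value at time $\Lambda$ of an independent score process with unit ticket rate. The time $T_p$ at which this process reaches or passes $p$ has density $h_p(t)=\sum_{i=1}^Jf_t(p-i)\sum_{j\ge i}q_j$. Hence

$$Q(p)=\int_0^\infty h_p(t)\,\bar F(t)\,dt . \tag{8}$$

Put $\beta=\kappa(\theta)$, $\tau=1/\kappa'(\theta)$ and $I(u)=v(u)-u\kappa(v(u))$. Then $v(\tau)=\theta$ and $I(\tau)=\theta-\beta\tau$. By the Lemma, uniformly for $t/p$ in compact subsets of $(0,\infty)$,

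$$\frac{h_{p+1}(t)}{h_p(t)}\sim e^{-v(t/p)},\qquad h_p(t)=e^{-pI(t/p)+o(p)},\qquad f_t(p)=e^{-pI(t/p)+o(p)} . \tag{9}$$

For $0<\delta<\tau$, call the range $|t/p-\tau|\le\delta$ the window, and let $I_\delta$ be the minimum of $I$ on $[\tau-\delta,\tau+\delta]$.

We first prove a localisation property: **if $\bar F(t)\le e^{-\beta t+o(t)}$, then the part of (8) outside the window is at most $e^{-(\theta+\eta)p}$ for some $\eta>0$ and all large $p$.**

For each real $v$, Chernoff's bound gives $h_p(t)\le C_ve^{t\kappa(v)-vp}$. For each $\beta'<\beta$ we have $\bar F(t)\le C'e^{-\beta't}$. Use $v=\theta-\epsilon$ above the window, with $\beta'>\kappa(\theta-\epsilon)$, and $v=\theta+\epsilon$ below it. The two integrals are $O(e^{-pB_+})$ and $O(e^{-pB_-})$, where

$$B_\pm=\theta\mp\epsilon+(\tau\pm\delta)\,[\beta'-\kappa(\theta\mp\epsilon)] .$$

At $\beta'=\beta$ both exponents equal $\theta+\epsilon\delta\kappa'(\theta)+O(\epsilon^2)$. Choosing $\epsilon$ small, and then $\beta'$ close to $\beta$, proves the property. The same bound holds with $h_{p+1}$ in place of $h_p$.

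Assume (c). Restricting (8) to arbitrarily narrow windows and using (9) gives $Q(p)\ge e^{-p[I(\tau)+\beta\tau]+o(p)}=e^{-\theta p+o(p)}$. By localisation, the parts of $Q(p)$ and $Q(p+1)$ outside any fixed window are $o(Q(p))$. Inside the window, (9) fixes the ratio of the two integrands. So every limit point of $Q(p+1)/Q(p)$ lies between $e^{-v(\tau-\delta)}$ and $e^{-v(\tau+\delta)}$. Letting $\delta\to0$ gives (a). Summing logarithms shows that (a) implies (b).

Assume (b). Clearly $Q(p)\ge\bar F(t)f_t(p)$. With $p=\lfloor t/\tau\rfloor$, (9) yields $\bar F(t)\le e^{-\beta t+o(t)}$. Localisation now applies, so the window carries almost all of (8). Therefore

$$e^{-\theta p+o(p)}\le\bar F\big((\tau-\delta)p\big)\,e^{-pI_\delta+o(p)} .$$

Since $\bar F$ is monotone, $\liminf t^{-1}\ln\bar F(t)\ge-(\theta-I_\delta)/(\tau-\delta)$. The right side tends to $-\beta$ as $\delta\to0$. This proves (c), and completes (i).

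For (ii), we have just seen that, given $S\ge p$, $T_p/p\to\tau$ in probability, and $\Lambda\ge T_p$. Fix $\epsilon>0$. The chance that $T_p$ lies in the window while $\Lambda>(\tau+\epsilon)p$ is at most $e^{-p[I_\delta+\beta(\tau+\epsilon)]+o(p)}$. Since $\beta>0$, this is $o(Q(p))$ for small $\delta$, which proves (ii).

For (iii), put $m_n=\langle\Lambda^ne^{-\Lambda}\rangle$ and $\lambda_n=m_{n+1}/m_n=\langle\Lambda\mid Y=n\rangle$. By Cauchy–Schwarz, $\lambda_n$ is nondecreasing. We show that each side of (iii) is equivalent to $\lambda_n=o(n)$.

Under the weight $\Lambda^n$, the variables $\Lambda$ and $e^{-\Lambda}$ have nonpositive covariance. So $\lambda_n\le M_{n+1}/M_n$, and the moment condition gives $\lambda_n=o(n)$. Conversely, suppose $\lambda_n\le\epsilon n$ for large $n$, with $\epsilon<1$. Then $M_n=\sum_im_{n+i}/i!$ converges by the ratio test, and for large $n$

$$M_{n+1}\le\epsilon\sum_i\frac{(n+i)\,m_{n+i}}{i!}=\epsilon\,(nM_n+M_{n+1}).$$

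Hence $\lambda_n=o(n)$ implies $M_{n+1}=o(nM_n)$.

Given $Y$, the score is independent of $\Lambda$, and $S=p$ forces $p/J\le Y\le p$. If $\lambda_n=o(n)$, then $\langle\Lambda\mid S=p\rangle\le\lambda_p=o(p)$. Choose $t_0>0$ with $\bar F(2t_0)>0$. Then $\Pr(\Lambda<t_0\mid Y=n)\le t_0^n/m_n=O(2^{-n})$. So, given $S=p$, we have $t_0\le\Lambda\le\epsilon p$ with probability tending to one, for every $\epsilon>0$. The Lemma gives

$$\liminf_{p\to\infty}\frac{\Pr(S=p-1)}{\Pr(S=p)}\ge e^{v(\epsilon)} .$$

As $\epsilon$ is arbitrary, this ratio diverges. Summing over $p$ gives $Q(p+1)/Q(p)\to0$.

Finally, suppose $Q(p+1)/Q(p)\to0$, so that $Q(p+1)=o(\Pr(S=p))$. Panjer's recursion $pf_t(p)=t\sum_jjq_jf_t(p-j)$ [18] gives $(p+J)f_t(p+J)\ge Jq_J\,tf_t(p)$. Averaging over $t$,

$$Jq_J\,\langle\Lambda\mid S=p\rangle\le(p+J)\,\frac{\Pr(S=p+J)}{\Pr(S=p)}=o(p).$$

For $p=Jn$ we have $Y\ge n$, so $\lambda_n\le\langle\Lambda\mid S=Jn\rangle=o(n)$. ∎

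The theorem covers all Weibull rates. It also covers irregular rates, for which the earlier conditions fail. For example, rates confined to the perfect squares, with weights proportional to $e^{-\beta t}$, still produce a local exponential law.

The separate criterion (iii) cannot be replaced by $t^{-1}\ln\bar F(t)\to-\infty$. Take atoms at positive integers $t_i$ with $t_{i+1}\ge e^{t_i}$, and weights proportional to $\exp(-t_i\sqrt{\ln t_i})$. This tail is lighter than every exponential. But for $n=t_i$ the smaller atoms contribute at most $(\ln n)^n=o(M_n)$ to $M_n$, so $M_{n+1}\ge(1-o(1))\,nM_n$.

For Rio, suppose that the model holds and that (2) reflects the asymptotic regime. Whatever the mix of tickets, the rates of the main population must then decay exponentially, with $\kappa(\theta)$ between $e^{3\theta}-1\approx0.44$ and $e^{7\theta}-1\approx1.33$. Part (ii) adds a prediction. A driver with a high score $p$ and unchanged habits should expect about $p\,\kappa'(0)/\kappa'(\theta)$ points the next year, which is between 43% and 70% of $p$. A study of the effect of suspensions would have to allow for this drop.

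To sum up, the exponential law (2) reproduces the counts, the slopes and the rank curve reported for Rio de Janeiro, with three drivers set apart instead of twenty. The exponent $0.20$ reflects where the list was cut, and is not evidence of a stretched tail. In the accident-proneness model, scores obey a local exponential law exactly when the rates decay exponentially on the logarithmic scale. The few printed numbers cannot separate $c=1$ from nearby values in (3); that would require the full list.
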